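\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{|0\rangle}
\newcommand{\covac}{\langle 0|}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\LARGE HEISENBERG ACTION ON THE $q$-FOCK SPACE\\[4pt]
OF A GENERAL HECKE R-MATRIX}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
We attach a $q$-Fock space to every bi-invertible Hecke R-matrix, over any field
and for any $q\ne0$, and prove that its shift operators obey
$[b_i,b_{-j}]=\delta_{i,j}\,i\,\frac{1-q^{-2ni}}{1-q^{-2i}}$ for all $i,j\ge1$,
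where $n$ is an integer depending on $R$. If the exterior algebra of $R$ has a
top form, then bi-invertibility is automatic, the space is the semi-infinite
wedge, and $n$ is the degree of the form. This is the setting in which Majid
computed the cases $i=j=1,2$. The construction also covers R-matrices of super
type, which have no top form, and pairs of R-matrices, which correspond to other
levels. In every case the commutator is read off from a braided Hilbert series
of a single mode.
\end{quote}

\section{Introduction}

This paper determines the commutators of all the shift operators on the
$q$-deformed Fock space of a Hecke R-matrix. For the standard R-matrix of
$U_q(sl_n)$ these operators were introduced by Kashiwara, Miwa and Stern
\cite{KMS}, who used vertex operators to show that
\begin{equation}\label{heis}
[b_i,b_{-j}]=\delta_{i,j}\;i\;\frac{1-q^{-2ni}}{1-q^{-2i}},\qquad i,j\ge1 .
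\end{equation}
Takemura and Uglov \cite{TU} constructed wedge spaces of level $l$ from the
standard matrices of $sl_n$ and $sl_l$, and for these Uglov \cite{U} obtained
\begin{equation}\label{heisl}
[b_i,b_{-j}]=\delta_{i,j}\;i\;\frac{1-q^{-2ni}}{1-q^{-2i}}\;
\frac{1-q^{2li}}{1-q^{2i}} .
\end{equation}
Other affine types were treated through perfect crystals in \cite{KMPY}. All of
this work concerns particular R-matrices.

Majid \cite{Ma} proposed to start instead from any solution $R$ of the
Yang--Baxter equation with $(PR-q)(PR+q^{-1})=0$, where $P$ is the flip. He
resolved the exchange algebra of the Baxterised $R$ into modes $\theta^i$,
$i\in\Z$, each a fermionic quantum plane. Assuming that the plane has a top form
$\omega$, he verified (\ref{heis}) on the vector $\omega^0\omega^1\cdots$ for
$i=j=1,2$. We prove it for all $i,j$, and we also remove the need for a top form.
Exchange algebras of general Hecke matrices, and Fock-type representations, have
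been studied by Gurevich and Saponov \cite{GS}, but we know of no earlier
construction of the $b_i$ in the absence of a top form.

We work with two matrices from the outset. Let $k$ be a field, $q\in k^\times$
and $t=q^{-2}$. A \emph{Hecke operator} on a finite-dimensional space $V\ne0$ is a
solution $T\in\End(V\ot V)$ of the braid relation with $(T+1)(T-t)=0$, that is,
$T=-q^{-1}PR$ with $R$ as above. Let $S$ be a second one, on $W$. We regard $T,S$
as commuting operators on $U\ot U$, where $U=V\ot W$, and put
\[
\Psi=t^{-1}TS,\qquad
A=\bigoplus_{r\ge0}A_r=\Big(\bigoplus_{r\ge0} U^{\ot r}\Big)\Big/
\big\langle\,\mathrm{im}(T-S)\,\big\rangle .
\]
The \emph{exchange algebra} $\Lambda$ has generators $\theta^i(x)$, for $i\in\Z$
and linear in $x\in U$, and relations
\begin{equation}\label{rel}
\theta^i\theta^i(T-S)=0,\qquad
\theta^i\theta^j=\theta^j\theta^i\Psi
+(1-t^{-1})\sum_{s=1}^{i-j-1}\theta^{j+s}\theta^{i-s}S\quad(i>j).
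\end{equation}
Here $\theta^i\theta^j$ is the linear map $x\ot y\mapsto\theta^i(x)\theta^j(y)$.
The terms in the sum are called descendants. The case $W=k$, $S=t$ will be called
\emph{level one}. There $\Psi=T$, the algebra $A$ is the fermionic quantum plane,
and (\ref{rel}) are the mode relations of \cite{Ma} with the recursion for the
descendants summed. As in that paper, the mode relations serve as the definition.

In Section~2 we build a Fock space $F$ for $\Lambda$. It is well behaved when
$\Psi$ is \emph{bi-invertible}, meaning that the partial transpose of $P\Psi$ is
invertible (the words closed and skew-invertible are also used). If $A$ has a top
form, this condition holds automatically and $F$ is the semi-infinite wedge. In
Section~3 we construct the $b_i$ and prove, for every bi-invertible pair, that
\[
[b_i,b_{-j}]=\delta_{i,j}\,i\,p_i,\qquad
\sum_{i\ge1}p_iu^i=-u\,\frac{h'(u)}{h(u)},
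\]
where $h$ is the generating series of the quantum dimensions of the $A_r$. In
Section~4 we evaluate the $p_i$. At level one this gives (\ref{heis}) for an
integer $n$, with no restriction on $k$ or $q$ (Theorem~\ref{main}). For pairs it
gives (\ref{heisl}) with $n,l\in\Z$, provided $q$ is not a root of unity or $S$
is standard (Theorem~\ref{level}). The known cases of (\ref{heis}) and
(\ref{heisl}) are not used. Section~5 shows that bi-invertibility cannot be
omitted, and says what is left open.

We use the following notation. For $m\in\Z$, $[m;t]$ is the Laurent polynomial
$(1-t^m)/(1-t)$, so that $[m;1]=m$. The fractions in (\ref{heis}) and
(\ref{heisl}) are to be read in this way. Gaussian binomials $\qbin ab$ are in
base $t$. The Hecke algebra $H_r$ acts on $V^{\ot r}$ through
$T_1,\dots,T_{r-1}$, and on the right through the anti-automorphism fixing these
generators. Each $\theta^i$ extends to an algebra map $A\to\Lambda$. For an
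interval $I\subseteq\Z$, the modes in $I$ generate a subalgebra $\Lambda_I$, and
$\Lambda_-=\Lambda_{(-\infty,-1]}$, $\Lambda_+=\Lambda_{[0,\infty)}$. The
augmentation of any of these algebras is $\epsilon$.

\section{The exchange algebra and its Fock space}

We first show that there are no hidden relations between the modes. The use of
the affine Hecke algebra for this purpose follows the standard case
\cite{KMS,U}. A word of length $r$ in the generators, with modes
$\mu=(\mu_1,\dots,\mu_r)$, is identified with an element of $z^\mu U^{\ot r}$,
where $z^\mu=z_1^{\mu_1}\cdots z_r^{\mu_r}$.

\begin{theorem}\label{pbw}
For every interval $I$, multiplying the modes in increasing order is a linear
isomorphism $\bigotimes_{i\in I}A\to\Lambda_I$ (almost all factors being $1$).
Multiplication by a symmetric Laurent polynomial in $z_1,\dots,z_r$ is well
defined on the length $r$ part of $\Lambda$.
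\end{theorem}

\begin{proof}
On $E=W^{\ot r}[z_1^{\pm1},\dots,z_r^{\pm1}]$ put
\[
\hat S_af=S_as_af+(t-1)\,z_a\,\frac{f-s_af}{z_a-z_{a+1}},
\]
where $s_a$ exchanges the variables $z_a,z_{a+1}$. By the Bernstein presentation
\cite{Lu}, this is the action of the generators of $H_r$ on the module induced
from $W^{\ot r}$ to the affine Hecke algebra. For $r=2$ and $j<i$,
\begin{equation}\label{swap}
\hat S(z_1^jz_2^iw)=z_1^iz_2^j\,tS^{-1}w-(t-1)\sum_{s=1}^{i-j-1}z_1^{j+s}z_2^{i-s}w .
\end{equation}
Hence the relations (\ref{rel}) span $(\hat S-T)O$, where $O$ is the span of the
words of length two with weakly increasing modes. By (\ref{swap}) and induction
on $i-j$, all words of length two lie in $O+\hat SO$. Also $TO=O$ and
$(\hat S-T)\hat S=(\hat S-T)(t-1-T)$. So the relations span the whole image of
$\hat S-T$, and the length $r$ part of $\Lambda$ is $V^{\ot r}\ot_{H_r}E$.
Symmetric polynomials commute with the $\hat S_a$, which gives the second claim.

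For weakly increasing $\mu$, let $H_\mu$ be the parabolic subalgebra of its
stabiliser. It acts on $z^\mu W^{\ot r}$ by the $S_a$. Filter $E$ by the sum of
the squares of the exponents. The $\hat S_a$ preserve this filtration. If $d$ is
a minimal coset representative, then (\ref{swap}) shows that
$\hat S_d(z^\mu w)$ is $z^{d\mu}$ times an invertible operator applied to $w$,
plus lower terms. Therefore $E=\bigoplus_\mu H_r\ot_{H_\mu}z^\mu W^{\ot r}$, and
\[
V^{\ot r}\ot_{H_r}E=\bigoplus_\mu V^{\ot r}\ot_{H_\mu}W^{\ot r}
=\bigoplus_\mu\bigotimes_i A_{m_i(\mu)},
\]
where $m_i(\mu)$ is the multiplicity of $i$ in $\mu$. This is the first claim for
$I=\Z$. Reordering a word by (\ref{rel}) terminates, because each resulting term
has a smaller sum of squares, or the same sum and fewer inversions. It never
leaves an interval, so the claim follows for all $I$.
\end{proof}

In particular there are commuting derivations $\partial_i$ of $\Lambda$ with
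$\partial_i\theta^j=\theta^{j+i}$. Likewise, for a commutative $k$-algebra $K$
and $g=\sum g_mz^m\in K[z^{\pm1}]$, multiplication by $\prod_ag(z_a)$ defines an
algebra endomorphism of $K\ot\Lambda$,
\[
\alpha_g\theta^j=\sum_m g_m\theta^{j+m},\qquad \alpha_g\alpha_{g'}=\alpha_{gg'} .
\]
Adjacent modes have no descendants, so $\Lambda_{[0,1]}$ is the braided tensor
square of $A$. The algebra map $\Delta=\alpha_{1+z}\theta^0$ into it is the
braided coaddition \cite{MaB}. We write $\Delta_{a,b}:A_{a+b}\to A_a\ot A_b$ for
its components.

By an \emph{object} we mean a tensor product of spaces $A_r$, and by a
\emph{morphism} a map between objects induced by a polynomial in the $T_a,S_a$.
The products in $A$ and the $\Delta_{a,b}$ are morphisms. By the braid relations,
$\Psi$ induces invertible braidings $\Psi_{X,Y}:X\ot Y\to Y\ot X$ of objects,
natural for morphisms. The positive half twist $\sigma$ on $U^{\ot r}$, formed
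from $\Psi$, conjugates $T_a,S_a$ to $T_{r-a},S_{r-a}$. So it induces an
invertible morphism $\sigma$ of $A_r$.

\begin{lemma}\label{twist}
Let $w$ be a vector in a $K\ot\Lambda$-module, $\varphi$ a $K$-linear functional
on it, $u\in K$ and $a\in A_r$.

(a) If $\theta^{i+1}(x)w=u\,\theta^i(x)w$ for all $x\in U$, then
$\theta^{i+1}(a)w=u^r\theta^i(\sigma a)w$.

(b) If $\varphi\,\theta^i(x)=u\,\varphi\,\theta^{i+1}(x)$ for all $x\in U$, then
$\varphi\,\theta^i(a)=u^r\varphi\,\theta^{i+1}(\sigma a)$.
\end{lemma}

\begin{proof}
For (a), lower the mode of the last letter, carry it to the front by
$\theta^{i+1}\theta^i=\theta^i\theta^{i+1}\Psi$, and repeat with the remaining
letters. Each pair of letters crosses once, which gives $\sigma$. For (b), raise
the first letter and carry it to the back.
\end{proof}

For objects $X,Y$ define an operator on $\Hom(X,Y)=Y\ot X^*$ by
\[
\Psi^\flat(\xi)=\Tr_2\big(\Psi_{X,Y}(1\ot\xi)\big),\qquad\text{i.e.}\qquad
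\Psi^\flat(y\ot f)(x)=(1\ot f)\Psi_{X,Y}(x\ot y).
\]
Bi-invertibility says that $\Psi^\flat$ is bijective for $X=Y=U$. Since there
$\Psi^\flat=t^{-1}T^\flat\ot S^\flat$, it holds for $\Psi$ exactly when it holds
for both $T$ and $S$. Naturality and cyclicity of the trace give
\begin{equation}\label{nat}
\Psi^\flat(\phi\xi)=\phi\,\Psi^\flat(\xi),\qquad
\Psi^\flat(\xi\phi)=\Psi^\flat(\xi)\,\phi\qquad\text{for morphisms }\phi .
\end{equation}
The next lemma collects familiar properties of the quantum trace, in the form
that we need.

\begin{lemma}\label{flat}
Let $\Psi$ be bi-invertible and define $D\in\End U$ by $\Psi^\flat(D)=1$. Then
$\Psi^\flat$ is bijective for all objects $X,Y$. The operator $D^{\ot r}$
commutes with all $T_a,S_a$, and the operator $D_r$ that it induces on $A_r$
obeys $\Psi^\flat(D_r)=\sigma^2$.
\end{lemma}

\begin{proof}
For $X=U^{\ot r}$ and $Y=U^{\ot s}$ the braiding is a grid of $rs$ crossings, and
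its partial transpose is a product of $rs$ partially transposed crossings. So it
is bijective. By (\ref{nat}), passing to a quotient object of $X$ restricts
$\Psi^\flat$ to an invariant subspace, and passing to a quotient object of $Y$
induces it on a quotient. In finite dimensions both steps preserve bijectivity.

We show by induction that $\Psi^\flat(D^{\ot r})=\sigma^2$ on $U^{\ot r}$. Put
$X=U^{\ot(r-1)}$. The braiding of $X\ot U$ with itself is
$\Psi_{23}\Psi_{12}\Psi_{34}\Psi_{23}$. Tracing the fourth factor against $D$
removes $\Psi_{34}$ and leaves
$\Psi_{23}\Psi_{12}\Psi_{23}=\Psi_{12}\Psi_{23}\Psi_{12}$. Tracing the third
against $D^{\ot(r-1)}$ then leaves $\Psi_{U,X}(1\ot\sigma^2)\Psi_{X,U}$, the full
twist on $r$ strands. The full twist commutes with $T_a,S_a$, hence so does
$D^{\ot r}$, by (\ref{nat}) and injectivity. Finally apply (\ref{nat}) to the
projection $U^{\ot r}\to A_r$.
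\end{proof}

Give a letter $\theta^i$ the \emph{weight} $|2i+1|$. This grades each of
$\Lambda_\pm$, with finite-dimensional components; we write $|a|$ for the weight.
The graded dual $\Lambda_+^*$ is a left $\Lambda_+$-module by $(cf)(c')=f(c'c)$.
We define the \emph{Fock space} and its vacuum by
\[
F=\Lambda\ot_{\Lambda_+}\Lambda_+^*=\Lambda_-\ot\Lambda_+^*,\qquad\vac=1\ot\epsilon .
\]
The first factor describes particles and the second holes. This is the
semiregular module of Voronov \cite{Vo} and Arkhipov \cite{Ar}, and the comparison
of its induced and coinduced forms below is modelled on their work.

The \emph{energy} of $a\ot f$ is $|a|+|f|$, and its \emph{charge} is the length
of $a$ minus the length of $f$. Then $F$ is a bigraded module if $\theta^i$ is
given energy $-(2i+1)$ and charge $1$. The map $\pi:F\to\Lambda_-$,
$a\ot f\mapsto f(1)a$, is $\Lambda_-$-linear and preserves both gradings. Put
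$\covac=\epsilon\pi$. Let $F'$ be the span of the energy-homogeneous left
$\Lambda_-$-linear maps $\Lambda\to\Lambda_-$.

\begin{propos}\label{dual}
The map $\Phi:F\to F'$, $\Phi(w)(x)=\pi(xw)$, is bijective if and only if $\Psi$
is bi-invertible. In that case every charge-preserving operator on $F$ that
commutes with $\Lambda$ is a scalar, and the same holds after extension of
scalars to $K$.
\end{propos}

\begin{proof}
A $\Lambda_-$-linear map is freely determined by its restriction to $\Lambda_+$.
If it has energy $m$, it sends weight $s$ to weight $m-s$. So $F'$ is also
$\Lambda_-\ot\Lambda_+^*$ as a graded space, and $\Phi$ preserves energy.

By Theorem~\ref{pbw}, $\Lambda_+$ and $\Lambda_-$ are direct sums of objects. For
$c$ and $a$ in summands $X\subset\Lambda_+$ and $Y\subset\Lambda_-$,
\[
ca=\Psi_{X,Y}(c\ot a)+\sum a'\ot c'\ \in\ \Lambda_-\ot\Lambda_+,\qquad
|a'|+|c'|<|a|+|c| .
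\]
Indeed, by convexity no use of (\ref{rel}) raises the total weight of a word. For
$i\ge0>j$ the word $\theta^i\theta^j$ has weight $2(i-j)$, while a descendant
$\theta^{i'}\theta^{j'}$ has the smaller weight $2\max(|i'-j'|,|i+j+1|)$.

A term $a'\ot c'$ contributes to $\Phi(a\ot f)(c)$ only if $|c'|=|f|$ and
$|a'|+|c|=|a|+|f|$. With the inequality above this forces $|c|>|f|$. So in each
energy $\Phi$ is block triangular, and its diagonal blocks are the maps
$\Psi^\flat$ on the spaces $Y\ot X^*$. One of these has $X=Y=U$. The first claim
now follows from Lemma~\ref{flat}.

Let $\beta$ preserve charge and commute with $\Lambda$. The algebra $\Lambda_-$
has no negative charge, and only scalars in charge zero. Hence
$\pi\beta(1\ot f)=\gamma f(1)$ for a scalar $\gamma$. By $\Lambda_-$-linearity
$\pi\beta=\gamma\pi$, so $\Phi\beta=\gamma\Phi$ and $\beta=\gamma$.
\end{proof}

We now compare $F$ with the space used in \cite{KMS,Ma}. Say that $A$ has a
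\emph{top form} $\omega$ of degree $N$ if $A_N=k\omega\ne0$ and $A_{N+1}=0$. Put
$\omega^m=\theta^m(\omega)$. The \emph{semi-infinite wedge} $\mathcal F$ is the
direct limit of copies $\Lambda|M\rangle$ of $\Lambda$, $M\ge0$, under
$x|M\rangle=x\omega^M|M+1\rangle$. Thus $|M\rangle$ stands for
$\omega^M\omega^{M+1}\cdots$. At level one, the nondegeneracy and
bi-invertibility in the next proof are due to Gurevich \cite{Gu}, and to Skryabin
\cite{Sk} for unrestricted $q$. We include an argument that covers pairs.

\begin{propos}\label{top}
If $A$ has a top form, then $\Psi$ is bi-invertible, and $\mathcal F\cong F$ as
bigraded $\Lambda$-modules, with $\omega^0\omega^1\cdots\mapsto\vac$.
\end{propos}

\begin{proof}
We have $\Psi(a\ot\omega)=\omega\ot\eta(a)$ for an invertible operator $\eta$ on
$A_r$. The element $\Delta\omega\in\Lambda$ is killed on the left by every
$\theta^0(x)+\theta^1(x)$. Apply Lemma~\ref{twist}(a) with $u=-1$ and take the
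component in $A_N\ot A_r$:
\[
\omega\ot\eta(a)=(-1)^r(\sigma a\ot1)\,\Delta_{N-r,r}\,\omega,\qquad a\in A_r .
\]
So the composite $A_r\to A_{N-r}^*\to A_r$, given first by the product and then by
the tensor $\Delta_{N-r,r}\omega$, is invertible. This holds for all
$0\le r\le N$. Hence $\dim A_r=\dim A_{N-r}$, and the product pairing and the
tensor are both nondegenerate.

Suppose that $\sum x_s\ot\xi_s\in U\ot U^*$ annihilates the image of
$\Psi^\flat$, that is, $\sum(\xi_s\ot1)\Psi(x_s\ot y)=0$ for all $y\in U$. Braid
$x_s$ past $\Delta_{1,N-1}\omega$ and apply $\xi_s$ to the first factor. By
naturality we get $\sum(\xi_s\ot1)(\Delta_{1,N-1}\omega)\ot\eta(x_s)=0$, so
$\sum x_s\ot\xi_s=0$. Thus $\Psi$ is bi-invertible.

Next, an element $w\in\Lambda_{[m,M)}$ killed on the left by all the generators
of this algebra is a multiple of $\omega^m\cdots\omega^{M-1}$. Indeed, being
killed by $\theta^m$ gives $w=\omega^mw'$ with $w'\in\Lambda_{(m,M)}$. For
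$m<j<M$, the product $\theta^j(x)\omega^m$ is $\omega^m\theta^j(\eta x)$ plus
ordered words in $\Lambda_{[m,j]}$ with fewer than $N$ letters $\theta^m$. So
$\theta^j(\eta x)w'=0$, and we conclude by induction on $M-m$. It follows that
every nonzero left ideal of the finite-dimensional graded algebra
$\Lambda_{[0,M)}$ contains $\omega^0\cdots\omega^{M-1}$.

We have $\mathcal F=\Lambda\ot_{\Lambda_+}\mathcal F_+$, where
$\mathcal F_+=\varinjlim\Lambda_+|M\rangle=\bigcup_M\Lambda_{[0,M)}|M\rangle$.
By Theorem~\ref{pbw}, $\mathcal F_+$ is the direct sum of the spaces
$\bigotimes_{i\ge0}A_{N-r_i}$ with almost all $r_i=0$, of energy
$\sum r_i(2i+1)$. So it has the same graded dimension as $\Lambda_+^*$. Let
$\int$ denote the coefficient of $\omega^0\omega^1\cdots$. Then
$w\mapsto(c\mapsto\int cw)$ is a bigraded $\Lambda_+$-linear map
$\mathcal F_+\to\Lambda_+^*$. It is injective by the previous paragraph, hence
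bijective.
\end{proof}

\section{Computation of the commutators}

In this section and the next, $\Psi$ is bi-invertible. Positive shifts preserve
$\Lambda_+$ and so act on $F$. Negative shifts preserve $\Lambda_-$ and so act on
$F'$. Proposition~\ref{dual} puts them on the same space.

\begin{propos}\label{shift}
For each $i\ne0$ there is a unique operator $b_i$ on $F$, of charge $0$ and
energy $-2i$, with $[b_i,x]=\partial_i(x)$ for all $x\in\Lambda$. Each
$[b_i,b_j]$ is a scalar, and vanishes unless $i+j=0$. If $A$ has a top form,
then $b_i$ is the termwise shift of semi-infinite wedges.
\end{propos}

\begin{proof}
For $i>0$ define $b_i$ and $b_{-i}$ by
\begin{equation}\label{bdef}
\begin{aligned}
b_i(x\ot f)&=\partial_i(x)\ot f-x\ot(f\circ\partial_i),\\
\pi(x\,b_{-i}w)&=\partial_{-i}\pi(xw)-\pi(\partial_{-i}(x)w).
\end{aligned}
\end{equation}
By the Leibniz rule, the first formula is balanced over $\Lambda_+$, and the
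right side of the second is $\Lambda_-$-linear in $x$. So the second defines
$b_{-i}w$ by Proposition~\ref{dual}. The Leibniz rule also gives
$[b_{\pm i},x]=\partial_{\pm i}(x)$.

We continue as in \cite{KMS}. The difference of two such operators commutes with
$\Lambda$, and so does $[b_i,b_j]$. They are therefore scalars, and a scalar of
nonzero energy is zero.

The termwise shift sends $x|M\rangle$ to
\[
\partial_i(x)|M\rangle+\sum_{m\ge M}x\,\omega^M\cdots\omega^{m-1}
\partial_i(\omega^m)|m+1\rangle .
\]
The sum is finite. Indeed $\partial_i(\omega^m)\omega^{m+1}\cdots\omega^{m+i}$
for $i>0$, and $\omega^{m+i}\cdots\omega^{m-1}\partial_i(\omega^m)$ for $i<0$,
have maximal length in their $\Lambda_I$ but the wrong sum of modes, and so
vanish. This operator has the properties that characterise $b_i$.
\end{proof}

It remains to find $\gamma_i=[b_i,b_{-i}]$. As for loop groups \cite{PS}, we pass
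to group elements. Two well-chosen ones interact only through the adjacent modes
$-1$ and $0$, so no descendants have to be computed.

Let $K$ be a finite-dimensional commutative local $k$-algebra with maximal ideal
$\mathfrak m$, and extend scalars to $K$. Then
$G_\pm=1+z^{\pm1}\mathfrak m[z^{\pm1}]$ are groups. For $g\in G_\pm$, the
automorphism $\alpha_g$ preserves $\Lambda_\pm$, and it has finitely many
homogeneous components because $\mathfrak m$ is nilpotent. As in (\ref{bdef}) we
may therefore define
\[
\Gamma_g(x\ot f)=\alpha_g(x)\ot(f\circ\alpha_g^{-1})\quad(g\in G_+),\qquad
\pi(x\,\Gamma_gw)=\alpha_g\pi\big(\alpha_g^{-1}(x)w\big)\quad(g\in G_-).
\]
These are charge-preserving representations of $G_+$ and $G_-$, and
$\Gamma_gx=\alpha_g(x)\Gamma_g$. For $g\in G_+$ and $g'\in G_-$,
Proposition~\ref{dual} gives
$\Gamma_g\Gamma_{g'}=\chi(g,g')\,\Gamma_{g'}\Gamma_g$ with
$\chi(g,g')\in K^\times$. The function $\chi$ is multiplicative in each argument.
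Since $\Gamma_g\vac=\vac$ and $\covac\Gamma_{g'}=\covac$, we have
\[
\chi(g,g')=\covac\Gamma_g\Gamma_{g'}\vac .
\]
Define the \emph{braided Hilbert series} $h$ of $A$, and numbers $p_i$, by
\begin{equation}\label{hilb}
h(u)=\sum_{r\ge0}d_ru^r,\qquad d_r=\Tr_{A_r}D_r,\qquad
\sum_{i\ge1}p_iu^i=-u\,\frac{h'(u)}{h(u)} .
\end{equation}

\begin{lemma}\label{key}
For all $u,v\in\mathfrak m$ we have
$\chi\big((1-vz)^{-1},\,1-uz^{-1}\big)=h(uv)$.
\end{lemma}

\begin{proof}
Put $\Omega=\Gamma_{1-uz^{-1}}\vac$ and $\varphi=\covac\Gamma_{(1-vz)^{-1}}$. We
have to compute $\varphi(\Omega)$. The vector $\vac$ is killed by the modes
$j\ge0$, and $\covac\theta^{-1}(x)=0$. Hence
\begin{gather}
\theta^j(x)\Omega=u\,\theta^{j-1}(x)\Omega\quad(j\ge0),\qquad\pi(\Omega)=1,
\label{om}\\
\varphi\,\theta^{-1}(x)=v\,\varphi\,\theta^0(x),\qquad\varphi(1\ot f)=f(1).
\label{ph}
\end{gather}

We first show that $\Omega$ lies in $F_1=\theta^{-1}(A)\ot\Lambda_+^*$. This
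subspace is stable under $B=\Lambda_{[-1,\infty)}$. So $\Phi$ sends $F_1$ into
the space of elements of $F'$ that map $\Lambda_+$ into $\theta^{-1}(A)$. It is
onto this space, by injectivity and a count of dimensions in each energy. Now
$B=\theta^{-1}(A)+\sum_{j\ge0}B\,\theta^j(U)$, so (\ref{om}) gives
$B\Omega\subseteq\theta^{-1}(A)\Omega+uB\Omega$. As $u$ is nilpotent,
$B\Omega=\theta^{-1}(A)\Omega$. Thus
$\pi(\Lambda_+\Omega)\subseteq\theta^{-1}(A)$, and $\Omega\in F_1$.

Let $\Omega_r\in\End A_r$ be the component of $\Omega$ in
$\theta^{-1}(A_r)\ot\theta^0(A_r)^*$. The vector $\Omega$ has charge zero, and
$\theta^0$ passes $\theta^{-1}$ by the braiding alone. So for $c\in A_r$,
\[
\pi\big(\theta^0(c)\Omega\big)=\theta^{-1}\big(\Psi^\flat(\Omega_r)c\big).
\]
By (\ref{om}) and Lemma~\ref{twist}(a), the left side is
$u^r\theta^{-1}(\sigma c)$. Hence $\Psi^\flat(\Omega_r)=u^r\sigma$, and
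$\Psi^\flat(\sigma\Omega_r)=u^r\sigma^2$ by (\ref{nat}). Lemma~\ref{flat} now
gives $\sigma\Omega_r=u^rD_r$.

Finally, (\ref{ph}) and Lemma~\ref{twist}(b) give
$\varphi(\theta^{-1}(a)\ot f)=v^rf(\theta^0(\sigma a))$ for $a\in A_r$. Therefore
\[
\varphi(\Omega)=\sum_rv^r\Tr(\sigma\Omega_r)=\sum_r(uv)^rd_r .\qedhere
\]
\end{proof}

\begin{theorem}\label{anom}
For any bi-invertible Hecke operators $T,S$, over any field and for any $q\ne0$,
\[
[b_i,b_{-j}]=\delta_{i,j}\,i\,p_i,\qquad[b_i,b_j]=[b_{-i},b_{-j}]=0\qquad(i,j\ge1),
\]
with $p_i$ given by (\ref{hilb}).
\end{theorem}

\begin{proof}
By Proposition~\ref{shift} only $\gamma_i$ is in question. We may take $k$
algebraically closed. Let $K=k[u,v]/(u^{i+1},v^{i+1})$, $g=(1-v^iz^i)^{-1}$ and
$g'=1-u^iz^{-i}$. Then $\Gamma_g=1+v^ib_i$ and $\Gamma_{g'}=1-u^ib_{-i}$, so
$\chi(g,g')=1-\gamma_i(uv)^i$.

On the other hand $g=\prod_\zeta(1-\zeta vz)^{-1}$ and
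$g'=\prod_\zeta(1-\zeta uz^{-1})$, where $\zeta$ runs over the roots of $X^i-1$
with multiplicity. Lemma~\ref{key} gives
\[
\chi(g,g')=\prod_{\zeta,\zeta'}h(\zeta\zeta'uv)
=\Big(\prod_\zeta h(\zeta uv)\Big)^i .
\]
Write $h(y)\equiv\prod_s(1-a_sy)$ modulo $y^{i+1}$. Then $p_i=\sum_sa_s^i$ and
$\prod_\zeta h(\zeta y)\equiv\prod_s(1-a_s^iy^i)\equiv1-p_iy^i$. So
$\chi(g,g')=1-ip_i(uv)^i$.
\end{proof}

\section{Evaluation of the braided Hilbert series}

Up to and including Theorem~\ref{main} we work at level one. Since $t$ may be a
root of unity, we avoid antisymmetrising projectors and use the coaddition.

\begin{lemma}\label{rec}
For $a\ge0$ we have $[a+1;t]\,d_{a+1}=(d_1+[a;t])\,d_a$. If $t$ has finite
multiplicative order $e\ge1$, then also
$(m+1)\,d_{(m+1)e}=(d_e+m)\,d_{me}$ for $m\ge0$.
\end{lemma}

\begin{proof}
Write $\nabla_{a,b}:A_a\ot A_b\to A_{a+b}$ for the product. Every crossing
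becomes a factor $t$ on projection to $A$. So
$\nabla_{a,b}\Delta_{a,b}=\qbin{a+b}{a}$, and $\sigma^2=t^{j(j-1)}$ on $A_j$.
Since $\Delta$ is an algebra map,
\[
\Delta_{a,b}\nabla_{a,b}=\sum_{j=0}^{\min(a,b)}
(\nabla_{a-j,j}\ot\nabla_{j,b-j})(1\ot\Psi_{A_j,A_j}\ot1)
(\Delta_{a-j,j}\ot\Delta_{j,b-j}).
\]
In this proof, traces over $A_r$ are taken against $D_r$. They are cyclic with
respect to morphisms, by Lemma~\ref{flat}. We claim that the partial trace of
$\Delta_{a,b}\nabla_{a,b}$ over $A_b$ is a scalar $\beta(a,b)$, with
\begin{equation}\label{beta}
\beta(a,b)=d_b+\sum_{j=1}^{\min(a,b)}t^{j(j-1)}\qbin aj\,\beta(j,b-j).
\end{equation}
Use induction on $b$. The term $j=0$ gives $d_b$. In a term $j\ge1$, carry
$\nabla_{j,b-j}$ round the trace, so that the trace is over $A_j\ot A_{b-j}$. The
trace of $\Delta_{j,b-j}\nabla_{j,b-j}$ over $A_{b-j}$ is $\beta(j,b-j)$. The
trace of the crossing over $A_j$ is $\Psi^\flat(D_j)=t^{j(j-1)}$. What remains is
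$\nabla_{a-j,j}\Delta_{a-j,j}=\qbin aj$. This proves the claim.

Tracing over $A_a$ as well gives $\qbin{a+b}{a}d_{a+b}=\beta(a,b)\,d_a$. The case
$b=1$ is the first identity. If $t$ has order $e$, then
$\prod_{s=0}^{me-1}(1-t^sy)=(1-y^e)^m$. By the $q$-binomial theorem,
$\qbin{me}{j}=0$ for $0<j<e$ and $\qbin{me}{e}=m$. So (\ref{beta}) gives
$\beta(me,e)=d_e+m$, and the second identity follows.
\end{proof}

Put $\tau=1+(1-t)d_1$. For $t\ne1$ the first identity is equivalent to each of
\begin{equation}\label{qdiff}
(1-t^{a+1})d_{a+1}=(\tau-t^a)d_a,\qquad(1-u)h(tu)=(1-\tau u)h(u).
\end{equation}
If $t$ has infinite order, the logarithmic derivative of the last equation gives
\begin{equation}\label{pgen}
p_i=\frac{1-\tau^i}{1-t^i}.
\end{equation}

Now let $t$ have finite order $e$. If $e>1$, then
$\prod_{a=0}^{e-1}(d_1+[a;t])=[1;t]\cdots[e;t]\,d_e=0$, so $\tau=t^{n_0}$ with
$0\le n_0<e$. The polynomial $h_0(u)=\prod_{s=0}^{n_0-1}(1-t^su)$ also solves
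(\ref{qdiff}), so $h/h_0$ is invariant under $u\mapsto tu$. If $e=1$, put
$n_0=0$ and $h_0=1$. In both cases $\deg h_0<e$, and hence
\[
h(u)=h_0(u)\,h_1(u^e),\qquad h_1(y)=\sum_{m\ge0}d_{me}\,y^m .
\]
With $\delta=-d_e$, the second identity of Lemma~\ref{rec} says that
$(1-y)h_1'=-\delta h_1$. Therefore
\begin{equation}\label{proot}
p_i=\begin{cases}[n_0;t^i]&\text{if }e\nmid i,\\
n_0+e\delta&\text{if }e\mid i.\end{cases}
\end{equation}

The finite dimension of $V$ restricts $\tau$ and $\delta$. For generic $q$ in
characteristic zero the restriction on $\tau$ is known \cite{Hai,GPS}. The growth
argument below is adapted from Deligne \cite{De}. At a root of unity, $\delta$ is
a second `digit' of the dimension, analogous to the $p$-adic dimensions of
\cite{EHO}.

\begin{lemma}\label{int}
If $t$ has infinite order, then $\tau\in t^{\Z}$. If $t$ has finite order, then
$\delta$ lies in the image of $\Z$ in $k$.
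\end{lemma}

\begin{proof}
If $t$ has order $e$ and $k$ has characteristic $p>0$, then
$\prod_{m=0}^{p-1}(m-\delta)=p!\,d_{pe}=0$ and we are done.

For the other cases take $k$ algebraically closed. Fix $m$, and let $\nu$ run
over the compositions of $r$ into $m$ nonnegative parts. Let $M^\nu$ be the
$H_r$-module induced from the representation $T_a\mapsto t$ of the parabolic
subalgebra of type $\nu$. We use the following facts about the $q$-Schur algebra
$\End_{H_r}(\bigoplus_\nu M^\nu)$, for which see \cite{Do}. Its simple modules
$L(\lambda)$ are labelled by the partitions of $r$ with at most $m$ parts. Their
characters are symmetric polynomials in $x_1,\dots,x_m$, unitriangular in the
monomial basis for the dominance order. If $t$ has infinite order, then
$\ch L(\lambda)$ is the Schur polynomial $s_\lambda$. If $t$ has order $e$ and
$k$ has characteristic zero, the Steinberg tensor product theorem gives
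\begin{equation}\label{stein}
\ch L(\kappa+e\rho)=\ch L(\kappa)\;s_\rho(x_1^e,\dots,x_m^e)
\qquad\text{for partitions $\kappa,\rho$ with }\kappa_1<e .
\end{equation}

The module $Q=V^{\ot r}\ot_{H_r}\bigoplus_\nu M^\nu$ has weight spaces
$A_{\nu_1}\ot\cdots\ot A_{\nu_m}$, and $D^{\ot r}$ is an endomorphism of it. Let
$Q_\zeta$ be the generalised eigenspaces. The degree $r$ part of
$h(x_1)\cdots h(x_m)$ is $\sum_\zeta\zeta\,\ch Q_\zeta$. So in the unique
expansion
\begin{equation}\label{expand}
h(x_1)\cdots h(x_m)=\sum_\lambda c_\lambda\,\ch L(\lambda),
\end{equation}
$c_\lambda\ne0$ implies that $L(\lambda)$ is a composition factor of $Q$ for
$r=|\lambda|$.

Suppose that $t$ has infinite order and $\tau\notin t^\Z$. By (\ref{qdiff}) and
\cite[I.3, Ex.~3]{Mac}, $c_\rho$ is a power of $t$ times
\[
\prod_{\square\in\rho}\frac{\tau-t^{\mathrm{ct}(\square)}}{1-t^{\mathrm{hk}(\square)}},
\]
where ct is the content and hk the hook length. So $c_\rho\ne0$ for all
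$\rho\vdash m$. In this case put $e=1$ for the rest of the proof.

Suppose instead that $t$ has order $e$, the characteristic is zero and
$\delta\notin\Z$. Then $h_1(y)=(1-y)^\delta$, and by \cite[I.3, Ex.~4]{Mac},
\[
\prod_sh_1(x_s^e)=\sum_\rho s_\rho(x_1^e,\dots,x_m^e)
\prod_{\square\in\rho}\frac{\mathrm{ct}(\square)-\delta}{\mathrm{hk}(\square)} .
\]
The polynomial $\prod_sh_0(x_s)$ has constant term $1$ and degree less than $e$
in each variable. It is thus a combination of the $\ch L(\kappa)$ with
$\kappa_1<e$. By (\ref{stein}), $c_{e\rho}$ is the displayed product over
$\rho$, which is nonzero.

In both cases every $L(e\rho)$ with $\rho\vdash m$ occurs in $Q$ for $r=em$. Its
weight space of weight $(e,\dots,e)$ has dimension $f^\rho$, the number of
standard tableaux of shape $\rho$. Since $\sum(f^\rho)^2=m!$, we obtain
\[
(\dim A_e)^m\ \ge\ \sum_{\rho\vdash m}f^\rho\ \ge\ \sqrt{m!}\,,
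\]
which is false for large $m$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Hecke R-matrix over any field, with any $q\ne0$.

(a) If $R$ is bi-invertible, then there is an integer $n$ such that, on the whole
level one Fock space $F$,
\[
[b_i,b_{-j}]=\delta_{i,j}\,i\,[n;q^{-2i}],\qquad[b_i,b_j]=[b_{-i},b_{-j}]=0
\qquad(i,j\ge1).
\]

(b) If the fermionic quantum plane of $R$ has a top form of degree $N$, then the
termwise shifts on the semi-infinite wedge obey these relations with $n=N$. No
further hypothesis is needed.
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{anom} we need $p_i=[n;t^i]$. If $t$ has infinite order, write
$\tau=t^n$ by Lemma~\ref{int} and use (\ref{pgen}). Otherwise lift $\delta$ to an
integer, put $n=n_0+e\delta$, and use (\ref{proot}).

(b) By Propositions~\ref{top} and~\ref{shift}, only the value of $n$ is in
question. As $A_N$ is a line and $\Psi^\flat(D_N)=\sigma^2\ne0$, we have
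$d_N\ne0$. So $h$ is a polynomial of degree $N$. If $t$ has infinite order,
(\ref{qdiff}) at $a=N$ gives $\tau=t^N$. Otherwise $N=n_0+em$ with $m=\deg h_1$,
and the second identity of Lemma~\ref{rec} at this $m$ gives $\delta=m$.
\end{proof}

We call an integer $n$ with $p_i=[n;t^i]$ for all $i$ a \emph{rank} of $T$. It is
unique if $t$ has infinite order or $k$ has characteristic zero. It can be zero
or negative, and even in case (b) it need not equal $\dim V$, as the examples in
\cite{Gu} show.

The standard Hecke operators are given on a basis $w_1,w_2,\dots$ by
\begin{equation}\label{std}
w_a\ot w_b\ \mapsto\ \begin{cases}
\varepsilon_a\,w_a\ot w_a&a=b,\\
-q^{-1}w_b\ot w_a&a<b,\\
-q^{-1}w_b\ot w_a+(t-1)\,w_a\ot w_b&a>b,\end{cases}
\end{equation}
with $\varepsilon_a\in\{-1,t\}$. The partial transpose is triangular on matrix
units with nonzero diagonal, so these are bi-invertible. The operator $D$ is
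diagonal, with $\varepsilon_aD_{aa}+(t-1)\sum_{b<a}D_{bb}=1$. If $m$ of the
$\varepsilon_a$ are $-1$ and the other $m'$ are $t$, this recursion gives
$\tau=t^{m-m'}$. So for $q$ not a root of unity, the R-matrix of type $gl(m|m')$
satisfies (\ref{heis}) with $n=m-m'$. The case $m'=0$ is that of \cite{KMS}.

The smallest case without a top form can be checked by hand. Take $V=k$ and
$T=t$, so that $n=-1$. Let $f_0,f_1,f_{00}$ be dual to
$\theta^0,\theta^1,\theta^0\theta^0$. Solving
$\theta^jb_{-2}\vac=-\theta^{j-2}\vac$ for $j\ge0$ gives
\[
b_{-2}\vac=-t^{-1}\theta^{-2}\ot f_0+t^{-3}(t-1)\,\theta^{-1}\theta^{-1}\ot f_{00}
-t^{-3}\theta^{-1}\ot f_1 .
\]
Applying $b_2$ gives $\gamma_2=-t^{-1}+t^{-3}(t-1)^2-t^{-3}=-2t^{-2}$, which is
$2[-1;t^2]$.

We return finally to pairs.

\begin{theorem}\label{level}
Let $T$ be a bi-invertible Hecke operator of rank $n$. Suppose either that

(a) $q$ is not a root of unity and $S$ is any bi-invertible Hecke operator, of
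rank $-l$ with $l\in\Z$; or that

(b) $q$ is arbitrary and $S$ is the operator (\ref{std}) on $k^l$ with all
$\varepsilon_a=t$.

\noindent Then $[b_i,b_{-j}]=\delta_{i,j}\,i\,[n;q^{-2i}]\,[l;q^{2i}]$ on $F$
for all $i,j\ge1$.
\end{theorem}

\begin{proof}
Mark the level one data of $T$ and $S$ by these letters. From
$\Psi^\flat=t^{-1}T^\flat\ot S^\flat$ we get $D=t\,D_T\ot D_S$. Also
$A_r=V^{\ot r}\ot_{H_r}W^{\ot r}$.

(a) Here $H_r$ is split semisimple and its simple modules are self-dual. So
$A_r=\bigoplus_{\lambda\vdash r}V_\lambda\ot W_\lambda$, where
$V_\lambda,W_\lambda$ are the multiplicity spaces. By Schur--Weyl duality,
$Q=\bigoplus V_\lambda\ot L(\lambda)$ for $m\ge r$. Hence the trace of
$D_T^{\ot r}$ on $V_\lambda$ is the coefficient $c_\lambda(T)$ in
(\ref{expand}). This is the value of $s_\lambda$ when the complete symmetric
functions are sent to the coefficients of $h_T$, and this specialisation sends
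the $i$th power sum to $-[n;t^i]$. The same holds for $S$. Thus
$h(u)=\sum_\lambda(tu)^{|\lambda|}c_\lambda(T)c_\lambda(S)$. The logarithmic
derivative of the Cauchy identity, which holds over $\Z$, gives
\[
p_i=-t^i\,[n;t^i]\,[-l;t^i]=[n;t^i]\,[l;t^{-i}] .
\]

(b) Here $D_Sw_a=t^{-a}w_a$, and the weight spaces of $W^{\ot r}$ are the modules
$M^\nu$, for $\nu$ with $l$ parts. So $h(u)=\prod_{a=1}^lh_T(t^{1-a}u)$, which
gives the same $p_i$. In both cases Theorem~\ref{anom} completes the proof.
\end{proof}

\section{Concluding remarks}

The Hecke condition alone does not guarantee shift operators on $F$. At level one
take $R=qP$, so that $T=-1$, with $\dim V\ge2$ and $t\ne-1$. Then $A=k\oplus V$.
Suppose that $b_{-1}$ exists, and let $0\ne f\in\theta^0(V)^*$. The vector
$b_{-1}(1\ot f)$ has charge $-1$ and energy $3$. As $A_2=0$, it lies in
$1\ot\theta^1(V)^*$ and is killed by $\theta^0$. Choose $x\ne0$ with
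$f(\theta^0(x))=0$. Applying $[b_{-1},\theta^0(x)]=\theta^{-1}(x)$ to $1\ot f$
gives $\theta^{-1}(x)\ot f=0$, which is false. So bi-invertibility cannot be
omitted from Theorem~\ref{main}(a). We have not shown that the $b_i$ fail to
exist for \emph{every} $R$ that is not bi-invertible.

For two arbitrary bi-invertible Hecke operators at a root of unity,
Theorem~\ref{anom} still determines every commutator, but we have not proved that
the answer factorises as in (\ref{heisl}). Two other questions raised in
\cite{Ma} are not addressed here: R-matrices that are not of Hecke type, and the
action on $F$ of the affine quantum group of a general $R$. In particular, our
use of the word `level' rests on the standard case \cite{TU}.
Proposition~\ref{dual} suggests an approach to the second question, in which one
half of the quantum group acts on $F$ and the other on $F'$.

\begin{thebibliography}{99}
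\small
\bibitem{Ar} S. Arkhipov, Semi-infinite cohomology of associative algebras and
bar duality, \emph{Internat. Math. Res. Notices} (1997) 833--863; q-alg/9602013.

\bibitem{De} P. Deligne, Cat\'egories tensorielles, \emph{Moscow Math. J.} 2
(2002) 227--248.

\bibitem{Do} S. Donkin, \emph{The $q$-Schur Algebra}, LMS Lecture Notes 253,
Cambridge University Press, 1998.

\bibitem{EHO} P. Etingof, N. Harman and V. Ostrik, $p$-adic dimensions in
symmetric tensor categories in characteristic $p$, arXiv:1510.04339.

\bibitem{Gu} D. Gurevich, Algebraic aspects of the quantum Yang--Baxter equation,
\emph{Leningrad Math. J.} 2 (1991) 801--828.

\bibitem{GPS} D. Gurevich, P. Pyatov and P. Saponov, Representation theory of
(modified) reflection equation algebra of $GL(m|n)$ type, math/0612815.

\bibitem{GS} D. Gurevich and P. Saponov, Braided Yangians, arXiv:1612.05929;
Quantum doubles of Fock type and bosonization, arXiv:2212.12699.

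\bibitem{Hai} Phung Ho Hai, Poincar\'e series of quantum spaces associated to
Hecke operators, q-alg/9711020; The homological determinant of quantum groups of
type $A$, math/0305115.

\bibitem{KMPY} M. Kashiwara, T. Miwa, J.-U. H. Petersen and C. M. Yung, Perfect
crystals and $q$-deformed Fock spaces, \emph{Selecta Math.} 2 (1996) 415--499;
q-alg/9603025.

\bibitem{KMS} M. Kashiwara, T. Miwa and E. Stern, Decomposition of $q$-deformed
Fock spaces, \emph{Selecta Math.} 1 (1995) 787--805; q-alg/9508006.

\bibitem{Lu} G. Lusztig, Affine Hecke algebras and their graded version,
\emph{J. Amer. Math. Soc.} 2 (1989) 599--635.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Ma} S. Majid, Fermionic $q$-Fock space and braided geometry,
q-alg/9512006.

\bibitem{MaB} S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge
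University Press, 1995.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University
Press, 1986.

\bibitem{Sk} S. Skryabin, Hecke symmetries: an overview of Frobenius properties,
arXiv:2111.14169.

\bibitem{TU} K. Takemura and D. Uglov, Representations of the quantum toroidal
algebra on highest weight modules of the quantum affine algebra of type
$\mathfrak{gl}_N$, \emph{Publ. RIMS} 35 (1999) 407--450.

\bibitem{U} D. Uglov, Canonical bases of higher-level $q$-deformed Fock spaces
and Kazhdan--Lusztig polynomials, in \emph{Physical Combinatorics}, Progr. Math.
191, Birkh\"auser, 2000; math/9905196.

\bibitem{Vo} A. Voronov, Semi-infinite homological algebra, \emph{Invent. Math.}
113 (1993) 103--146.
\end{thebibliography}

\end{document}
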